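\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, amscd}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ub}{\overline{U}{}^{+}}
\newcommand{\tH}{\widetilde{H}}

\title[Discrete groups and the Julia set $J^+$]{Discrete groups and the Julia set $J^+$ of a H\'enon map: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The escaping set $U^+$ of a quadratic H\'enon map is the quotient of $(\C-\overline{\D})\times\C$ by a group $\Gamma\simeq\Z[1/2]/\Z$, by a theorem of J.~Hubbard and R.~Oberste-Vorth. R.~Tanase studied small perturbations of a polynomial which either is hyperbolic with connected Julia set or has a parabolic fixed point. She proved that $\Gamma$ extends to a free and properly discontinuous action on $\s^1\times\C$, and that $J^+=\partial U^+$ is an explicit quotient of $(\s^1\times\C)/\Gamma$. We give a short proof of this theorem, which is the same in both cases and quotes only classical results in one complex variable.
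\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A connected and locally connected polynomial Julia set is a circle with identifications. One uniformizes the basin of infinity, extends the uniformization to the boundary, and records which points are glued. It is natural to ask how much of this picture survives for the H\'enon maps $H(x,y)=(p(x)-ay,x)$, where $p$ is a quadratic polynomial.

The role of the basin of infinity is played by the set $U^+$ of points with unbounded forward orbit. J.~Hubbard and R.~Oberste-Vorth \cite{HOV1} showed that it is covered by $(\C-\overline{\D})\times\C$, with deck group $\Gamma\simeq\Z[1/2]/\Z$. The passage to the boundary $J^+$ is due to R.~Tanase \cite{T}. For $p$ hyperbolic with connected Julia set and $a$ small, she extended $\Gamma$ to a free and properly discontinuous action on $\s^1\times\C$. She then recovered $J^+$ from the manifold $\M=(\s^1\times\C)/\Gamma$ by making the identifications of the Carath\'eodory loop of $p$. She obtained the same description for semi-parabolic perturbations of a parabolic polynomial. These are Theorems 9.3, 9.4, 9.11 and 10.4 in the arXiv version of \cite{T}. We prove them again as Theorems \ref{thm:proper}, \ref{thm:semi}, \ref{thm:model} and \ref{thm:parabolic}.

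The proof in \cite{T}, which is the only one we know of, starts from three substantial results: the covering theorem of \cite{HOV1}, the lamination of $U^+\cup J^+$ with its continuous affine structure, due to E.~Bedford and J.~Smillie \cite{BS5,BS7}, and the description of the critical locus by M.~Lyubich and J.~Robertson \cite{LR}. It continues with the asymptotics of a cocycle as $a\to0$ and with growth estimates for the group elements. The semi-parabolic case also needs the structure theorem of R.~Radu and R.~Tanase \cite{RT1}.

Our proof uses none of these. Its one dynamical input, isolated in Section \ref{sec:trap}, is that a fixed neighborhood of the critical point does not escape. In Section \ref{sec:lam} we deduce that the slices of $U^+$ by a pencil of lines are punctured disks, whose Riemann maps define a holomorphic motion. This motion extends to $J^+$ with no expansion estimate, which is why the parabolic case is no harder than the hyperbolic one. Section \ref{sec:affine} makes $H$ affine on the leaves, and Section \ref{sec:group} defines the group. The main theorems follow in Section \ref{sec:main}. Proper discontinuity holds because the lift of $H$ is injective on a region which absorbs every compact set. We also check there that our extension agrees with that of \cite{T}, up to an affine change of coordinate on the fibers. Section \ref{sec:parabolic} verifies the dynamical input for semi-parabolic maps.

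Several ingredients have precedents. Invariant cones, and the description of $J^+$ as an increasing union of disk bundles over the Julia set of $p$, go back to \cite{HOV2}. Radu and Tanase \cite{RT1,RT2} construct these bundles by a graph transform, and already use Hurwitz's theorem in the parameter $a$ to find the identifications. The relation between connectivity and the absence of critical points on a slice comes from \cite{BS6}; see also \cite{Du}. The $\lambda$-lemma is from \cite{MSS,L}, and holomorphic motions were applied to H\'enon maps in \cite{BV,Mu}, among others. Our affine coordinate is the familiar Koenigs limit along an orbit. Its origin lies on the $x$-axis, a possibility mentioned in \cite{T}.

\section{Preliminaries}\label{sec:prelim}

We work with a family
\[
H_a(x,y)=(x^2+c(a)-ay,\ x),\qquad p(x)=x^2+c(0),
\]
where $c$ is holomorphic near $0$. In the hyperbolic case $c$ is constant. The map $H=H_a$ is an automorphism of $\C^2$ if $a\neq0$. For every $a$, including $a=0$, let $K^+$ be the set of points with bounded forward orbit. Its complement $U^+$ is open, and we put $J^+=\partial U^+$ and $\Ub=U^+\cup J^+$. Iterates are written $H^n(x,y)=(x_n,x_{n-1})$, so that
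\begin{equation}\label{eq:rec}
x_{-1}=y,\qquad x_0=x,\qquad x_{n+1}=x_n^2+c(a)-ax_{n-1}.
\end{equation}
We denote by $\D_r$ the disk $\{|z|<r\}$, and by $\D$ the unit disk.

\medskip
\noindent{\bf The polynomial.} We assume that the filled Julia set $K_p$ is connected and locally connected. This is true if $p$ is hyperbolic with connected Julia set $J_p$, and if $p$ has a parabolic fixed point \cite{DH}. Put
\[
E=\C-\D,\qquad X=(\C-K_p)\cup J_p .
\]
The Riemann map $\gamma:\C-\overline{\D}\to\C-K_p$ with $\gamma(\xi)\sim\xi$ at infinity extends to a continuous surjection $\gamma:E\to X$. Its restriction $\s^1\to J_p$ is the Carath\'eodory loop. By B\"ottcher's theorem and the symmetry $K_p=-K_p$,
\begin{equation}\label{eq:gamma}
\gamma(\xi^2)=p(\gamma(\xi)),\qquad \gamma(-\xi)=-\gamma(\xi).
\end{equation}

\medskip
\noindent{\bf The covering of $U^+$.} From \cite{HOV1} we need only definitions. Where $|x|$ is large and $|y/x|$ is bounded, the product of principal roots
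\begin{equation}\label{eq:phi}
\varphi^+(x,y)=x\prod_{n\geq0}\left(\frac{x_{n+1}}{x_n^2}\right)^{1/2^{n+1}}
\end{equation}
converges and satisfies $\varphi^+\circ H=(\varphi^+)^2$; see \eqref{eq:escape} below. The forms $2^{-n}d\log(\varphi^+\circ H^n)$ therefore patch together to a closed form $\vartheta$ on $U^+$. The \emph{Hubbard--Oberste-Vorth covering} is the connected covering of $U^+$ in which a loop $C$ has closed lifts exactly when $\int_C\vartheta\in2\pi i\Z$. It is the Riemann surface of $\varphi^+$.

\medskip
\noindent{\bf Univalent functions.} Besides the theorems of Montel and Hurwitz, we use two classical facts \cite{D}.
\begin{itemize}
\item[(a)] (Koebe) If $f$ is univalent on $\D$, then $|f''(w)/f'(w)|\leq 6/(1-|w|^2)$. If also $f(0)=0$ and $f'(0)=1$, then $f(\D)\supset\D_{1/4}$ and
\[
\frac{|w|}{(1+|w|)^2}\leq|f(w)|\leq\frac{|w|}{(1-|w|)^2}.
\]
\item[(b)] (Carath\'eodory) Take an increasing sequence of simply connected domains of the sphere which contain $\infty$ and omit a fixed disk. Their conformal maps onto the exterior of $\overline{\D}$, normalized to fix $\infty$ with positive derivative, converge to the normalized conformal map of their union.
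\end{itemize}

\section{The Trapping Condition}\label{sec:trap}

All our results will be derived from the following property of the family.

\medskip
\noindent{\bf Trapping Condition.} There exists $0<\delta<1$ such that, for $|a|<\delta$, we have $|c(a)|\leq3$ and the open set
\[
B=\{(x,y):\ |x|<\delta,\ |ay|<\delta\}
\]
is contained in $K^+$.

\medskip
In particular $B$ misses $\Ub$. Taking $a=0$ we see that $0\notin X$.

\begin{lemma}\label{lem:trap}
Suppose that for $a$ near $0$ there are bounded sets $P_a\subset\C^2$ with $H_a(P_a)\subset P_a$, that $\{(a,x,y):(x,y)\in P_a\}$ is open, and that the $H_0$-orbit of $(c(0),0)$ enters $P_0$. Then the Trapping Condition holds. This is the case if $c$ is constant and $p$ is hyperbolic with connected Julia set.
\end{lemma}

\begin{proof}
Choose $m$ with $H_0^m(c(0),0)\in P_0$. If $\delta$ is small and $|a|<\delta$, then $H_a(B)$ is uniformly close to $(c(0),0)$. Hence $H_a^{m+1}(B)\subset P_a$, and $B\subset K^+$. The bound on $c(a)$ follows from $|c(0)|\leq2$.

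In the hyperbolic case the critical orbit converges to an attracting cycle. Take a bounded open neighborhood $D$ of the cycle with $p(\overline D)\subset D$, and let $P_a=D\times D$.
\end{proof}

From now on we assume the Trapping Condition, and we set
\[
R=40/\delta,\qquad a_0=\delta/R,\qquad W=\{(x,y):|y|<R|x|\},\qquad Y=W\cap\Ub .
\]
Let $|a|<a_0$. The orbit of any point of $\overline W$ satisfies, for all $n\geq 0$,
\begin{equation}\label{eq:escape}
|x_n|\geq4\quad\Longrightarrow\quad \left|\frac{x_{n+1}}{x_n^2}-1\right|<\frac12\quad\mbox{and}\quad|x_{n+1}|>2|x_n|.
\end{equation}
Indeed, at the first $n\geq0$ with $|x_n|\geq4$ we have $|ax_{n-1}|\leq|x_n|$. Hence $|x_{n+1}-x_n^2|\leq3+|x_n|<|x_n|^2/2$, and the same argument then applies at $n+1$. Thus \eqref{eq:phi} defines $\varphi^+$ on the forward invariant set $W\cap\{|x|>4\}$.

\begin{lemma}\label{lem:cone}
Let $|a|<a_0$. Then $|x|\geq\delta$ on $Y$, and $H(Y)\subset Y\cap\{|y|\leq R|x|/10\}$. Every forward orbit in $\Ub$ enters $Y$.
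\end{lemma}

\begin{proof}
A point of $W$ with $|x|<\delta$ belongs to $B$, which gives the first claim. Let $(x,y)\in Y$. If $|x_0|\geq4$, then $|x_0|<|x_1|$ by \eqref{eq:escape}. If $|x_0|<4$, then $|ax_0|<\delta$, and so $|x_1|\geq\delta$ because $(x_1,x_0)\notin B$. In both cases $0<|x_0|\leq4|x_1|/\delta=R|x_1|/10$. Finally, an orbit which never meets $W$ has $|x_n|\leq|x_{n-1}|/R$ for all $n\geq0$. It tends to the origin, so it enters $B$ and cannot lie in $\Ub$.
\end{proof}

\section{A holomorphic motion of the slices of $U^+\cup J^+$}\label{sec:lam}

We slice the cone $W$ by the lines $y=Rwx$, $w\in\D$, and treat the slope and the Jacobian as a single parameter $t=(a,w)\in T=\D_{a_0}\times\D$. Let
\[
\Omega_t=\{x\in\C:\ (x,Rwx)\mbox{ has unbounded forward orbit under }H_a\}.
\]
These sets omit $\D_\delta$, and $\Omega_0=\C-K_p$.

\begin{lemma}[\textbf{Uniformization of the slices}]\label{lem:slices}
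The function $\varphi^+(x,Rwx)$, defined for $|x|>4$, extends to a conformal isomorphism $\varphi_t:\Omega_t\to\C-\overline{\D}$. It is holomorphic in $(t,x)$, and $\varphi_t(x)\sim x$ at infinity.
\end{lemma}

\begin{proof}
On the line $y=Rwx$, the function $x_n$ is a monic polynomial in $x$ of degree $2^n$, for $n\geq0$. The sets $\Omega_{t,n}=\{|x_n|>4\}$ are connected, by the maximum principle. By \eqref{eq:escape} they increase and their union is $\Omega_t$.

We claim that the derivatives with respect to $x$ satisfy $|x'_{n-1}|<R|x'_n|$ on $\Omega_t$. For $n=0$ this says that $|w|<1$. If it holds for $n$, then $x_n'\neq0$. Since $|x_n|\geq\delta$ by Lemma \ref{lem:cone}, differentiating \eqref{eq:rec} gives
\[
|x'_{n+1}|=|2x_nx'_n-ax'_{n-1}|\geq(2\delta-|a|R)\,|x'_n|\geq\delta|x'_n|>|x'_n|/R .
\]
This proves the claim. In particular $x_n$ has no critical point in $\Omega_t$.

It follows that $x_n:\Omega_{t,n}\to\{|z|>4\}$ is a connected unbranched covering of degree $2^n$. So $x_n$ has a $2^n$-th root $\varphi_{t,n}\sim x$, which maps $\Omega_{t,n}$ conformally onto $\{|\xi|>4^{1/2^n}\}$. For $|x|>4$ this root is a partial product of \eqref{eq:phi}. Elsewhere it is obtained by continuation along a path, and the same path serves for all nearby $t$. Hence it is holomorphic in $(t,x)$. On $\Omega_{t,n}$ we have
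\[
\varphi_{t,n+1}=\varphi_{t,n}\cdot\left(x_{n+1}/x_n^2\right)^{1/2^{n+1}},
\]
with the principal root. By \eqref{eq:escape} the sequence $\varphi_{t,n}$ converges locally uniformly in $(t,x)$. By Carath\'eodory's theorem, applied to $4^{-1/2^n}\varphi_{t,n}$, the limit maps $\Omega_t$ conformally onto $\C-\overline{\D}$.
\end{proof}

Thus $\varphi^+$ extends holomorphically to the forward invariant set $W\cap U^+$. The relation $\varphi^+\circ H=(\varphi^+)^2$ persists, by the identity theorem on each slice. Note that $\varphi_0^{-1}=\gamma$.

\begin{prop}[\textbf{Product structure}]\label{prop:product}
Let $0<|a|<a_0$. There is a homeomorphism
\[
\Phi:X\times\D\to Y,\qquad \Phi(\zeta,w)=\big(h_\zeta(a,w),\ Rw\,h_\zeta(a,w)\big),
\]
which is holomorphic in $w$ and maps $(\C-K_p)\times\D$ biholomorphically onto $W\cap U^+$, with $\varphi^+(\Phi(\gamma(\xi),w))=\xi$ for $|\xi|>1$. Moreover
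\begin{equation}\label{eq:skew}
H(\Phi(\zeta,w))=\Phi(p(\zeta),f_\zeta(w)),
\end{equation}
where each $f_\zeta$ is univalent on $\D$ and $|f_\zeta|\leq1/10$.
\end{prop}

\begin{proof}
For $\zeta\in\C-K_p$ and $t\in T$ put $h_\zeta(t)=\varphi_t^{-1}(\varphi_0(\zeta))$. This is holomorphic in $(\zeta,t)$, and $h_\zeta(0)=\zeta$. The graphs of the functions $h_\zeta$ are pairwise disjoint. Koebe's estimate for the function $s\mapsto1/\varphi_t^{-1}(1/s)$ shows that $|\varphi_t^{-1}(\xi)|$ is within $2$ of $|\xi|+1/|\xi|$ for every $t$. Therefore
\begin{equation}\label{eq:bound}
|\zeta|-4\leq|h_\zeta(t)|\leq|\zeta|+4 .
\end{equation}

We extend $h$ to $\zeta\in X$ by the argument of the $\lambda$-lemma. Take sequences $\zeta_n\to\zeta$ and $\zeta'_n\to\zeta'$ in $\C-K_p$. By \eqref{eq:bound} and Montel's theorem, we may pass to subsequences along which $h_{\zeta_n}$ and $h_{\zeta'_n}$ converge locally uniformly on $T$. By Hurwitz's theorem, the difference of the two limits vanishes everywhere or nowhere. Its value at $t=0$ is $\zeta-\zeta'$. So the limit $h_\zeta$ depends only on $\zeta$, hence continuously on $\zeta$, and the graphs remain disjoint. The bounds \eqref{eq:bound} and $|h_\zeta|\geq\delta$ pass to the limit.

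The map $\Phi:X\times\D\to W$ is now continuous and injective, and it is proper by \eqref{eq:bound}. It is therefore a homeomorphism onto a closed subset of $W$. It takes the dense subset $(\C-K_p)\times\D$ biholomorphically onto $W\cap U^+$, so its image is $Y$.

Define $f_\zeta(w)=x_0/(Rx_1)$, where $(x_1,x_0)=H(\Phi(\zeta,w))$. By Lemma \ref{lem:cone} this is continuous, holomorphic in $w$, and bounded by $1/10$. Equation \eqref{eq:skew} follows from $\varphi^+\circ H=(\varphi^+)^2$ when $\zeta\notin K_p$, and by continuity when $\zeta\in J_p$. Since $H\circ\Phi$ is injective, so is $f_\zeta$.
\end{proof}

\begin{remark}\label{rem:leaves}
The disks $\Phi(\{\zeta\}\times\D)$ and their preimages under the iterates of $H$ laminate $\Ub$. On $U^+$ this is the foliation defined by $\varphi^+$. On $J^+$ it is the only lamination by holomorphic curves, so in the hyperbolic case it is the stable lamination. Indeed, let $s\mapsto(x(s),Rw(s)x(s))$ be a holomorphic disk in $J^+\cap W$ which meets $\Phi(\{\zeta\}\times\D)$. For $\zeta'\notin K_p$ the function $x(s)-h_{\zeta'}(a,w(s))$ has no zeros. Its limit as $\zeta'\to\zeta$ has a zero, so it vanishes identically.
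\end{remark}

\section{Affine coordinates on the leaves}\label{sec:affine}

Fix $a$ with $0<|a|<a_0$. We call a function of $\zeta\in X$, or of $(\zeta,w)\in X\times\D$, \emph{regular} if it is continuous, and holomorphic where $\zeta\notin K_p$. For example, $f_\zeta(w)$ is regular.

\begin{lemma}[\textbf{Linearization}]\label{lem:linear}
There are regular functions $L_\zeta(w)$, $\alpha(\zeta)$, $\beta(\zeta)$ such that $L_\zeta$ is univalent on $\D$, $L_\zeta(0)=0$, $L_\zeta'(0)=1$, and
\begin{equation}\label{eq:linear}
L_{p(\zeta)}\circ f_\zeta=\alpha(\zeta)L_\zeta+\beta(\zeta).
\end{equation}
Moreover $|L_{p(\zeta)}\circ f_\zeta|\leq1/8$, $\ 0<|\alpha|\leq1/8$ and $|\beta|\leq1/8$.
\end{lemma}

\begin{proof}
Write $f_k=f_{p^k(\zeta)}$, $F_0=\mathrm{id}$ and $F_n=f_{n-1}\circ\dots\circ f_0$. Let $L_{\zeta,n}=(F_n-F_n(0))/F_n'(0)$. By the chain rule,
\[
\frac{L_{\zeta,n}''}{L_{\zeta,n}'}=\sum_{k=0}^{n-1}\left(\frac{f_k''}{f_k'}\circ F_k\right)F_k' .
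\]
Cauchy's estimate gives $|f_k'(w)|\leq\frac1{10}(1-|w|)^{-1}$, which is at most $1/9$ if $|w|\leq1/10$. For $k\geq1$ we have $|F_k|\leq1/10$. So, by Koebe's bound on $f_k''/f_k'$, the $k$-th term has modulus at most $7\cdot9^{-k}/(1-|w|)$. The sums therefore converge, uniformly in $\zeta$ and locally uniformly in $w$. Integrating, we see that $L_{\zeta,n}$ converges to a regular function $L_\zeta$ with $L_\zeta(0)=0$ and $L_\zeta'(0)=1$. It is univalent by Hurwitz's theorem.

The function $L_{p(\zeta),n}\circ f_\zeta$ is an affine function of $L_{\zeta,n+1}$, and the two coefficients are its derivative and its value at $0$. In the limit we get \eqref{eq:linear}, with $\alpha(\zeta)=G'(0)\neq0$ and $\beta(\zeta)=G(0)$, where $G=L_{p(\zeta)}\circ f_\zeta$. Koebe's estimate gives $|G|\leq10/81<1/8$ on $\D$, and the bounds on $\alpha$ and $\beta$ follow.
\end{proof}

Define
\[
A:X\times\C\to X\times\C,\qquad A(\zeta,z)=(p(\zeta),\ \alpha(\zeta)z+\beta(\zeta)),
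\]
and let $N=X\times\D_{1/4}$. The set $X$ is completely invariant under $p$ and omits the critical point, so $A$ is a surjective local homeomorphism. The second coordinate of $A^n(\zeta,z)$ has modulus at most $8^{-n}|z|+1/7$. Hence $N$ is \emph{absorbing}: it is forward invariant, and every compact set is mapped into it by some iterate.

\begin{lemma}[\textbf{Trivialization}]\label{lem:Psi}
There is a surjective local homeomorphism $\Psi:X\times\C\to\Ub$ with $\Psi\circ A=H\circ\Psi$ and the following properties.
\begin{itemize}
\item[(a)] $\Psi$ is injective on $N$. Two points have the same image under $\Psi$ if and only if they have the same image under some $A^n$.
\item[(b)] Each map $\Psi(\zeta,\cdot):\C\to\C^2$ is an injective holomorphic immersion.
\item[(c)] $\Psi^{-1}(J^+)=J_p\times\C$, and $\Psi$ is locally biholomorphic on $(\C-K_p)\times\C$.
\end{itemize}
\end{lemma}

\begin{proof}
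Since $L_\zeta(\D)\supset\D_{1/4}$, we can set $\Psi(\zeta,z)=\Phi(\zeta,L_\zeta^{-1}(z))$ on $N$. The inverse $L_\zeta^{-1}(z)$ is continuous in $(\zeta,z)$, by Rouch\'e's theorem. So $\Psi$ is a homeomorphism from $N$ onto the set $\Phi(\{|L_\zeta(w)|<1/4\})$, which is open in $\Ub$. By \eqref{eq:skew} and Lemma \ref{lem:linear}, this set contains $H(Y)$, and $\Psi\circ A=H\circ\Psi$ on $N$.

The formulas $\Psi=H^{-n}\circ\Psi\circ A^n$ on the increasing open sets $A^{-n}(N)$ are therefore consistent. They define a local homeomorphism on all of $X\times\C$. It is onto because $A$ is onto and every orbit in $\Ub$ enters $H(Y)$. For (a), move both points into $N$ by an iterate of $A$. Properties (b) and (c) hold on $N$ by Proposition \ref{prop:product}. They spread to $X\times\C$ because $A$ is an affine isomorphism on each fiber, is locally biholomorphic over $\C-K_p$, and leaves $J_p\times\C$ completely invariant.
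\end{proof}

By (a), two curves $\Psi(\{\zeta\}\times\C)$ are equal or disjoint. They are the leaves of the lamination in Remark \ref{rem:leaves}.

\section{The group $\Gamma$}\label{sec:group}

We now pull everything back by $\gamma$. On $E\times\C$ define
\[
\pi(\xi,z)=\Psi(\gamma(\xi),z),\qquad
\tH(\xi,z)=\big(\xi^2,\ \alpha(\gamma(\xi))z+\beta(\gamma(\xi))\big).
\]
Then $\pi:E\times\C\to\Ub$ is a continuous surjection and $\pi\circ\tH=H\circ\pi$. The set $\widetilde N=E\times\D_{1/4}$ is absorbing for $\tH$.

Let $\omega^{2^k}=1$. The map $\tH^k$ sends the fibers over $\xi$ and $\omega\xi$ onto the same fiber, by affine isomorphisms. So there is exactly one map $g_\omega$ of $E\times\C$ which covers $\xi\mapsto\omega\xi$ and satisfies
\[
\tH^k\circ g_\omega=\tH^k .
\]
It is affine in $z$, with coefficients continuous on $E$ and holomorphic on $\C-\overline{\D}$. By uniqueness, $g_\omega$ does not depend on $k$, and
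\[
g_\omega\circ g_{\omega'}=g_{\omega\omega'},\qquad \tH\circ g_\omega=g_{\omega^2}\circ\tH .
\]
Thus the maps $g_\omega$ form a group $\Gamma\simeq\Z[1/2]/\Z$. We have $\pi\circ g_\omega=\pi$, because $H^k\circ\pi\circ g_\omega=H^k\circ\pi$. Directly from the definition, for $P,Q\in E\times\C$,
\begin{equation}\label{eq:orbits}
Q\in\Gamma P\quad\Longleftrightarrow\quad\tH^n(P)=\tH^n(Q)\ \mbox{ for some }n\geq0 .
\end{equation}

The next observation takes the place of the growth estimates of \cite{T}.

\begin{lemma}\label{lem:inj}
The map $\tH$ is injective on $\widetilde N$. Consequently $\widetilde N$ meets each $\Gamma$-orbit at most once.
\end{lemma}

\begin{proof}
Suppose that $(\xi,z),(\xi',z')\in\widetilde N$ have the same image. Then $\xi'=\pm\xi$, and $\pi(\xi,z)=\pi(\xi',z')$ since $H$ is injective. As $\Psi$ is injective on $N$, we get $z=z'$ and $\gamma(\xi)=\gamma(\xi')$. But $\gamma$ is odd and never vanishes, so $\xi'=\xi$. Since $\widetilde N$ is forward invariant, all iterates of $\tH$ are injective on it. Now apply \eqref{eq:orbits}.
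\end{proof}

The extension in \cite{T} is required to reproduce the stable multipliers of $H$. Ours does so too.

\begin{prop}[\textbf{Stable multipliers}]\label{prop:mult}
Let $\xi\in\s^1$ satisfy $\xi^{2^k}=\xi$, with $k\geq1$. Then $m=\prod_{j=0}^{k-1}\alpha(\gamma(\xi^{2^j}))$ is the eigenvalue of smaller modulus of $DH^k$ at a fixed point of $H^k$ in $J^+$.
\end{prop}

\begin{proof}
On $\{\xi\}\times\C$, the map $\tH^k$ is an affine contraction with multiplier $m$. Let $(\xi,z)$ be its fixed point. Then $\pi(\xi,z)\in J^+$ is fixed by $H^k$, and $\partial_z\pi(\xi,z)\neq0$ is an eigenvector with eigenvalue $m$. The other eigenvalue has modulus at least $1$, since $J^+$ contains no attracting periodic point.
\end{proof}

\section{Main results}\label{sec:main}

In this section $p$ is a hyperbolic quadratic polynomial with connected Julia set, $H(x,y)=(p(x)-ay,x)$, and $0<|a|<a_0$. The Trapping Condition holds by Lemma \ref{lem:trap}. The proofs use only that condition and the local connectivity of $K_p$.

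\begin{thm}\label{thm:proper}
The action of $\Gamma$ on $(\C-\D)\times\C$, and in particular on $\s^1\times\C$, is free and properly discontinuous: for each compact set $S$, only finitely many $g\in\Gamma$ satisfy $g(S)\cap S\neq\emptyset$.
\end{thm}

\begin{proof}
The action is free because $g_\omega$ multiplies $\xi$ by $\omega$. Choose $n$ with $\tH^n(S)\subset\widetilde N$. If $P$ and $g_\omega(P)$ both lie in $S$, then their images under $\tH^n$ lie in $\widetilde N$ and in the same $\Gamma$-orbit. These images are equal by Lemma \ref{lem:inj}. Hence $\omega^{2^n}=1$.
\end{proof}

It follows that every point has a neighborhood which is disjoint from all its nontrivial translates, and that the orbit space is Hausdorff.

\begin{cor}
The space $\M=(\s^1\times\C)/\Gamma$ is a topological $3$-manifold. It is the boundary of the topological $4$-manifold $(E\times\C)/\Gamma$.
\end{cor}

Here $\Z[1/2]/\Z$ is the deck group. The fundamental group of either manifold is $\Z[1/2]$, the isomorphism being the variation of $\frac1{2\pi}\arg\xi$ along a lifted loop.

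\begin{thm}\label{thm:semi}
The map $\pi:(\C-\overline{\D})\times\C\to U^+$ is the Hubbard--Oberste-Vorth covering, and $\Gamma$ is its deck group. The maps $\tH$ and $\pi$ induce a homeomorphism $\widehat H$ and a continuous surjection $\widehat\pi$ in the commutative diagram
\[
\begin{CD}
(E\times\C)/\Gamma @>{\widehat H}>> (E\times\C)/\Gamma\\
@V{\widehat\pi}VV @VV{\widehat\pi}V\\
\Ub @>{H}>> \Ub
\end{CD}
\]
The map $\widehat\pi$ takes the interior biholomorphically onto $U^+$. It takes $\M$ onto $J^+$, holomorphically on each leaf.
\end{thm}

\begin{proof}
The map $\tH$ is continuous, open and onto. By \eqref{eq:orbits}, two points lie in the same orbit exactly when their images do. So $\widehat H$ is a well defined homeomorphism. The map $\widehat\pi$ exists because $\pi$ is $\Gamma$-invariant, and the claims about $\M$ are parts (b) and (c) of Lemma \ref{lem:Psi}.

For $|\xi|>1$ the map $\gamma\times\mathrm{id}$ is a biholomorphic conjugacy from $\tH$ to $A$. By Lemma \ref{lem:Psi} and \eqref{eq:orbits}, $\pi$ is there a local biholomorphism onto $U^+$ whose fibers are the $\Gamma$-orbits. So $\widehat\pi$ is biholomorphic on the interior. By Theorem \ref{thm:proper}, $\pi$ is a covering of $U^+$ with deck group $\Gamma$.

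Finally, $\varphi^+\circ\pi(\xi,z)=\xi$ for $|\xi|>1$ and $|z|<1/4$, so $\pi^*\vartheta=d\xi/\xi$ by analytic continuation. If a loop $C$ in $U^+$ lifts to a path from $P$ to $g_\omega(P)$, then $\exp\int_C\vartheta=\omega$. The lift is therefore closed exactly when $\int_C\vartheta\in2\pi i\Z$.
\end{proof}

It remains to describe the fibers of $\widehat\pi$ on the boundary.

\begin{defn}[\textbf{Equivalence of orbits}, \cite{T}]\label{def:equiv}
For $(\xi,z),(\xi',z')\in\s^1\times\C$, write $\Gamma(\xi,z)\sim_p\Gamma(\xi',z')$ if the second orbit contains a point $(\xi'',z)$ with $\gamma(\xi'')=\gamma(\xi)$.
\end{defn}

\begin{thm}\label{thm:model}
We have $\Gamma(\xi,z)\sim_p\Gamma(\xi',z')$ if and only if $\pi(\xi,z)=\pi(\xi',z')$. In particular $\sim_p$ is a well defined equivalence relation on $\M$. The map $\widehat\pi$ induces a homeomorphism $\M/_{\sim_p}\to J^+$, which is a conjugacy:
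\[
\begin{CD}
\M/_{\sim_p} @>{\widehat H}>> \M/_{\sim_p}\\
@V{\widehat\pi}VV @VV{\widehat\pi}V\\
J^+ @>{H}>> J^+
\end{CD}
\]
\end{thm}

\begin{proof}
If the orbits are related, then $\pi(\xi',z')=\pi(\xi'',z)=\Psi(\gamma(\xi),z)=\pi(\xi,z)$.

Conversely, let $\pi(\xi,z)=\pi(\xi',z')$. By Lemma \ref{lem:Psi}(a) there is $n$ with $p^n(\gamma(\xi))=\gamma(\eta)$, where $\eta=(\xi')^{2^n}$. By \eqref{eq:gamma}, the two preimages under $p$ of any point $\gamma(\theta^2)$ are $\gamma(\theta)$ and $\gamma(-\theta)$. Using this $n$ times, we find $\xi''$ with $(\xi'')^{2^n}=\eta$ and $\gamma(\xi'')=\gamma(\xi)$. Put $\omega=\xi''/\xi'$ and write $g_\omega(\xi',z')=(\xi'',z'')$. Then
\[
\Psi(\gamma(\xi),z'')=\pi(\xi'',z'')=\pi(\xi',z')=\Psi(\gamma(\xi),z),
\]
so $z''=z$ by Lemma \ref{lem:Psi}(b). Hence the orbits are related.

The induced map $\M/_{\sim_p}\to J^+$ is thus a continuous bijection. On $\s^1\times\C$, the map $\pi$ is the composition of the closed surjection $\gamma\times\mathrm{id}$ onto $J_p\times\C$ with the open surjection $\Psi:J_p\times\C\to J^+$. So $\pi$ is a quotient map, and the bijection is a homeomorphism. Since $\pi\circ\tH=H\circ\pi$, the map $\widehat H$ descends to $\M/_{\sim_p}$ and the diagram commutes.
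\end{proof}

\begin{cor}
If $p$ has an attracting fixed point, then $\widehat\pi:(E\times\C)/\Gamma\to\Ub$ is a homeomorphism. In particular $J^+\simeq\M$ is a topological manifold.
\end{cor}

\begin{proof}
In this case $J_p$ is a Jordan curve, so $\gamma:E\to X$ is a homeomorphism. Hence $\sim_p$ is trivial and $\pi$ is open.
\end{proof}

In \cite{T} the fibers of the covering are normalized differently, by placing two marked points at $0$ and $1$. The theorems do not depend on this choice.

\begin{prop}[\textbf{Change of trivialization}]\label{prop:change}
Let $s_0,s_1$ be holomorphic functions on $\C-\overline{\D}$. Suppose that the curves $\sigma_j(\xi)=\pi(\xi,s_j(\xi))$ extend continuously to $E$, that $\sigma_0(\xi)\neq\sigma_1(\xi)$ on $E$, and that $\sigma_j(\xi)$ depends only on $\gamma(\xi)$. Then
\[
\Theta(\xi,z)=\big(\xi,\ (1-z)s_0(\xi)+zs_1(\xi)\big)
\]
extends to a homeomorphism of $E\times\C$. Proposition \ref{prop:mult} and the preceding results of this section hold for $\pi\circ\Theta$, $\ \Theta^{-1}\tH\Theta$ and $\Theta^{-1}\Gamma\Theta$.
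\end{prop}

\begin{proof}
The open sets $H^{-n}(\Psi(N))$ increase and cover $\Ub$. So for large $n$ we have $H^n(\sigma_j(\xi))\in\Psi(N)$ for $1\leq|\xi|\leq2$, and also $A^n(\gamma(\xi),s_j(\xi))\in N$ for $\xi$ near $3/2$. The identity
\[
A^n(\gamma(\xi),s_j(\xi))=(\Psi|_N)^{-1}\big(H^n(\sigma_j(\xi))\big)
\]
then holds near $3/2$. It holds on all of $1<|\xi|<2$, since both sides are holomorphic there. The right side is continuous up to $\s^1$. As $A^n$ is an affine isomorphism on fibers, with continuous coefficients, $s_j$ extends continuously to $E$.

The extensions satisfy $s_0\neq s_1$ everywhere, so $\Theta$ is a homeomorphism, affine on fibers and biholomorphic in the interior. By Lemma \ref{lem:Psi}(b), $s_j(\xi)$ depends only on $\gamma(\xi)$. Hence conjugation by $\Theta$ preserves Definition \ref{def:equiv}, as well as the multipliers of periodic fibers.
\end{proof}

The marked points of \cite{T} are $\sigma_0(\xi)=(\tau^+)^{-1}(\gamma(\xi))$ and $\sigma_1(\xi)=H^{-1}(\sigma_0(\xi^2))$, where $\tau^+$ is a homeomorphism onto $X$ from the closure of the primary component of the critical locus. They are distinct, and they are continuous functions of $\gamma(\xi)$. So Proposition \ref{prop:change} gives the theorems in exactly that normalization. The critical locus is needed only to define it.

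\section{Extension to the semi-parabolic case}\label{sec:parabolic}

Let $\lambda$ be a primitive $q$-th root of unity, $q\geq1$. The H\'enon maps with a fixed point of eigenvalue $\lambda$ form the curve $\mathcal{P}_\lambda$ given by
\[
c(a)=(1+a)e(a)-e(a)^2,\qquad\mbox{where}\quad e(a)=\frac12\left(\lambda+\frac a\lambda\right).
\]
The fixed point is $(e(a),e(a))$. Its eigenvalues are $\lambda$ and $\mu=a/\lambda$, with eigenvectors $(\lambda,1)$ and $(\mu,1)$. The polynomial $p$ has a parabolic fixed point of multiplier $\lambda$ at $\lambda/2$.

All we need is an attracting petal which persists near $a=0$. Semi-parabolic petals are due to T.~Ueda \cite{U} and M.~Hakim \cite{Ha}, and a version uniform in $a$ appears in \cite{RT1}. A crude petal is enough here, and we construct it directly. We use Fatou's theorem that the basin of each cycle of attracting petals of a polynomial contains a critical point \cite[\S10]{M}. It implies that $p$ has exactly $q$ attracting petals, and that the critical orbit converges to $\lambda/2$ without landing on it.

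\begin{lemma}\label{lem:petal}
The family $\mathcal{P}_\lambda$ satisfies the Trapping Condition.
\end{lemma}

\begin{proof}
For small $a$, take affine coordinates $(u,v)$ centered at the fixed point and holomorphic in $a$, in which the linear part of $H_a$ is $(\lambda u,\mu v)$. Write $(u_1,v_1)$ for the image of $(u,v)$. Replacing $u$ by $u+\kappa u^jv^k$, where $j+k\geq2$, adds $\kappa(\lambda^j\mu^k-\lambda)$ to the coefficient of $u^jv^k$ in $u_1$. It changes no other term of degree at most $j+k$. For $|a|<1$, including $a=0$, the factor $\lambda^j\mu^k-\lambda$ vanishes only if $k=0$ and $j\equiv1\pmod q$. After finitely many such changes, all holomorphic in $a$, we have
\[
u_1=\lambda u\,(1+b(a)u^q)+O\big(\|(u,v)\|^{q+2}\big),\qquad v_1=\mu v+O\big(\|(u,v)\|^2\big).
\]
The size of the chart and the error terms are uniform for $a$ near $0$.

The map $H_0$ preserves the parabola $x=p(y)$ and acts on it as $y\mapsto p(y)$. This parabola is tangent to $\{v=0\}$ at the fixed point, so $u$ is a local coordinate on it and $v=O(u^2)$. In this coordinate $p^q(u)=u+qb(0)u^{q+1}+O(u^{q+2})$. Since $p$ has exactly $q$ attracting petals, $b(0)\neq0$.

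For small $a$ we may thus put $Z=-1/(qb(a)u^q)$. In the region $|v|<|u|$ we get
\[
Z_1=Z+1+O(|u|),\qquad |v_1|\leq\big(|a|+O(|u|)\big)|u|,\qquad |u_1|=\big(1+O(|u|)\big)|u| .
\]
So there is $\varepsilon>0$, independent of small $a$, such that
\begin{equation}\label{eq:petal}
|v|<|u|<\varepsilon\quad\Longrightarrow\quad|v_1|<|u_1|\quad\mbox{and}\quad\operatorname{Re}Z_1>\operatorname{Re}Z+1/2 .
\end{equation}
Choose $M$, independent of small $a$, so that $\operatorname{Re}Z>M$ forces $|u|<\varepsilon$. The subsets
\[
P_a=\{|v|<|u|,\ \operatorname{Re}Z>M\}
\]
of the chart are bounded and forward invariant, and they are defined by open conditions on $(a,x,y)$.

The $H_0$-orbit of $(c(0),0)$ lies on the parabola and tends to the fixed point without landing on it. It therefore satisfies $|v|<|u|<\varepsilon$ from some time on, and it enters $P_0$ by \eqref{eq:petal}. Lemma \ref{lem:trap} now applies.
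\end{proof}

\begin{thm}\label{thm:parabolic}
There exists $a_0>0$ such that all the results of Section \ref{sec:main} hold for the maps of $\mathcal{P}_\lambda$ with $0<|a|<a_0$. In particular, the deck group $\Gamma$ extends to a free and properly discontinuous action on $\s^1\times\C$, and $\widehat\pi:\M/_{\sim_p}\to J^+$ is a homeomorphism which conjugates $\widehat H$ to $H_a$.
\end{thm}

\begin{proof}
The set $K_p$ is connected and locally connected \cite{DH}, and the Trapping Condition holds by Lemma \ref{lem:petal}. These were the only hypotheses used in Sections \ref{sec:lam}--\ref{sec:main}.
\end{proof}

\end{document}
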